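\documentclass[a4paper]{amsart}
\usepackage[body={140mm,230mm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Weak versus strong stabilization]{An Euler--Bernoulli beam with bilinear feedback control: weak versus strong stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1979 Ball and Slemrod proved that a quadratic feedback drives a conservative bilinear control system weakly to zero, provided that the control operator is compact and that no nonzero free motion is invisible to the feedback. They left open whether the energy tends to zero. We first show that in general it does \emph{not}. For every vibrating system with discrete spectrum there is a control operator satisfying their hypotheses for which arbitrarily small solutions keep almost all of their energy forever.

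We then turn to the beam controlled by its axial force, for which energy decay was known when the control does not couple the modes. For inhomogeneous beams with one clamped end, and with a clamp, a hinge or a rigid body at the other, we prove that weak and strong stabilization are equivalent. The proof rests on the two-term asymptotics of the eigenfrequencies, which yield a two-sided observability estimate in $\ell^4$. In particular, every finite-energy motion of the uniform clamped beam loses all of its energy.
\end{abstract}

\maketitle

\section{Model}

A beam can be damped without applying a transversal load. A variable axial force changes its stiffness and, if properly timed, extracts energy from the vibration. The same mechanism appears in the Balakrishnan--Taylor model of damping in flight structures \cite{BT}. Since the control multiplies the state, such systems are bilinear. Their stabilization was studied by Jurdjevic and Quinn \cite{JQ} in finite dimensions, and by Ball and Slemrod \cite{BS1,BS2} in Hilbert spaces. For a skew-adjoint operator $\cA$ and a bounded operator $\cB$, the closed loop reads
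\begin{equation}\label{loop}
z_t=\cA z-p(t)\,\cB z,\qquad p(t)=\langle \cB z(t),z(t)\rangle .
\end{equation}
The norm of $z$ is nonincreasing. An obvious necessary condition for its decay to zero is
\begin{equation}\tag{JQ}\label{JQ}
\langle \cB e^{t\cA}z,e^{t\cA}z\rangle=0\quad\text{for all }t\ge0\qquad\Longrightarrow\qquad z=0 .
\end{equation}
Ball and Slemrod showed that \eqref{JQ} implies $z(t)\rightharpoonup0$ if $\cB$ is compact \cite{BS1}. In \cite{BS2} they extended weak stabilization to second order systems such as axially loaded beams. Weak convergence says that each single mode dies out, but it allows the energy to migrate to ever higher modes. Whether this can happen was left open. The case of interest is that of discrete spectrum, since otherwise energy may simply radiate away.

Strong convergence has since been obtained in two situations. M\"uller \cite{Mu} and Couchouron \cite{Co} treated control operators that are diagonal in the eigenbasis, as for the uniform beam with two hinged ends. Berrahmoune \cite{Be} and Ouzahra \cite{Ou} assumed the much stronger condition
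\begin{equation}\label{exact}
\int_0^T|\langle \cB e^{t\cA}z,e^{t\cA}z\rangle|\,dt\ge c\,\|z\|^2 .
\end{equation}
Weaker inequalities are used in \cite{AO} for regular initial data. To our knowledge, the question has remained open both in general and for the clamped beam. There the modes are coupled and, as we shall see, \eqref{exact} fails. The aim of this paper is to settle both cases.

The beam considered here has length $L$ and is clamped at $x=0$:
\begin{align}
\mu u_{tt}+(\Lambda u_{xx})_{xx}-p(t)\,(b u_x)_x&=0,\qquad 0<x<L,\label{beam}\\
u(t,0)=u_x(t,0)&=0 .\label{left}
\end{align}
The density $\mu$ and the rigidity $\Lambda$ are strictly positive functions in $C^\infty[0,L]$. The profile $b\in C^\infty[0,L]$ of the axial force satisfies $b\ge0$ and $b\not\equiv0$, so localized actuators are allowed. The end $x=L$ is clamped, is hinged, or carries a body with mass $M>0$ and moment of inertia $J\ge0$:
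\begin{equation}\label{right}
\begin{array}{ll}
\text{(C)}& u=u_x=0,\\
\text{(H)}& u=u_{xx}=0,\\
\text{(T)}& Ju_{xtt}+\Lambda u_{xx}=0,\qquad Mu_{tt}-(\Lambda u_{xx})_x+p\,b\,u_x=0 .
\end{array}
\end{equation}
In cases (C) and (H) we put $M=J=0$. The feedback in \eqref{loop} becomes
\begin{equation}\label{law}
p(t)=\int_0^L b\,u_xu_{xt}\,dx .
\end{equation}
If $b>0$, no eigenfunction of the beam is an eigenfunction of the control operator. Indeed, it would solve a second order ODE with zero Cauchy data at $x=0$.

Our starting point is the work of Mileti\'c and Arnold \cite{MA} on an inhomogeneous beam with a tip body and a linear boundary controller. They combine an exact dissipation identity with precise high-frequency asymptotics of the spectrum, obtained by a Liouville transformation as in \cite{Guo,Na}. This reveals how little the feedback sees of the high modes. We transfer this strategy to the nonlinear loop \eqref{loop}. The essential feature of their asymptotic formula is that the $n$-th eigenfrequency is a multiple of a square, plus a \emph{constant}, plus $o(1)$. Hence the resonances of the quadratic signal $p$ can be counted by elementary arithmetic.

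Several other tools are borrowed. Divisor bounds are used as in periodic Strichartz estimates \cite{Bo}. The compactness--uniqueness argument follows the pattern of \cite{BLR}, and the comparison of damped and free motions is that of \cite{Ha}. Passing energy along a chain of widely separated frequencies is a familiar device in the study of energy cascades, e.g.\ \cite{CKSTT}.

In \S\ref{s2} we set up the evolution problem and show that weak stabilization need not be strong. In \S\ref{s3} we prove that for \eqref{beam}--\eqref{law} the two notions coincide, and that both are equivalent to \eqref{JQ}. In \S\ref{s4} we verify \eqref{JQ} for uniform beams. The spectral asymptotics and the counting of resonances are deferred to two appendices.

\section{Non-decay of the energy}\label{s2}

Let $V\subset H$ be infinite dimensional real Hilbert spaces with dense and compact embedding. Let $A$ be the positive self-adjoint operator in $H$ whose form is the inner product of $V$. It has an orthonormal eigenbasis, $A\phi_n=\omega_n^2\phi_n$, with $0<\omega_n\to\infty$. On $\cH=V\times H$ the operator $\cA(u,v)=(v,-Au)$ is skew-adjoint. We describe $z=(u,v)\in\cH$ by its modal coordinates
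\[
z_n=(v,\phi_n)_H+i\omega_n(u,\phi_n)_H .
\]
Then $e^{t\cA}$ multiplies $z_n$ by $e^{i\omega_nt}$, and the energy is $E=\frac12\|z\|^2=\frac12\sum|z_n|^2$.

For the beam, $V$ is the subspace of $H^2(0,L)$ defined by \eqref{left} and by the conditions $u(L)=0$, $u_x(L)=0$ whenever they occur in \eqref{right}. The space $H$ is its completion in the second of the inner products
\[
(u,w)_V=\int_0^L\Lambda u''w''dx,\qquad (u,w)_H=\int_0^L\mu uw\,dx+Mu(L)w(L)+Ju'(L)w'(L).
\]
Since either $w(L)=0$ or $M>0$, the formula
\begin{equation}\label{B}
(Bu,w)_H=\int_0^Lb\,u'w'dx=-\int_0^L(bu')'w\,dx+b(L)u'(L)w(L)
\end{equation}
defines a bounded operator $B:V\to H$. With $\cB(u,v)=(0,Bu)$, the system \eqref{beam}--\eqref{law} takes the form \eqref{loop}. In particular, \eqref{law} is understood as $p=(Bu,u_t)_H$.

For any bounded $\cB$ the nonlinearity in \eqref{loop} is locally Lipschitz. So there is a unique local mild solution, and $e^{-t\cA}z(t)$ is of class $C^1$. If $\Pi$ is bounded, self-adjoint and commutes with $e^{t\cA}$, it follows that
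\begin{equation}\label{balance}
\frac{d}{dt}\,\frac12\langle\Pi z,z\rangle=-p\,\langle\cB z,\Pi z\rangle .
\end{equation}
The choice $\Pi=I$ gives the dissipation identity $E'=-p^2$. Hence solutions are global and $p\in L^2(0,\infty)$. We recall the following result.

\begin{theorem}[Ball, Slemrod \cite{BS1}]\label{thBS}
If $\cB$ is compact and \eqref{JQ} holds, then every solution of \eqref{loop} converges weakly to $0$ as $t\to\infty$.
\end{theorem}

The main result of this section is that the conclusion cannot be improved, for any choice of $A$.

\begin{theorem}\label{thneg}
There is a compact operator $G$ on $H$ such that $\cB(u,v)=(0,Gv)$ satisfies \eqref{JQ}, and such that \eqref{loop} has a sequence of solutions whose energies $E^{(m)}$ satisfy
\[
0<E^{(m)}(0)\longrightarrow0,\qquad \frac{\inf_{t\ge0}E^{(m)}(t)}{E^{(m)}(0)}\longrightarrow1\qquad(m\to\infty).
\]
In particular, these solutions converge to $0$ weakly but, for large $m$, not strongly.
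\end{theorem}

\begin{proof}
\emph{Step 1: the operator.} Put $T_0=1$ and, for $j\ge1$,
\[
\eps_j=2^{-j-10},\qquad k_j=\frac{\eps_j^2}{T_{j-1}},\qquad T_j=T_{j-1}+k_j^{-2}\eps_j^{-4},\qquad d_j=\frac{\eps_j^2}{T_j}.
\]
Among the $\phi_n$ we select vectors $e_1,e_2,\dots$ whose frequencies $\nu_j$ satisfy
\begin{equation}\label{nu}
\nu_{j+1}\ge10\nu_j,\qquad \nu_j\ge32(1+T_{j+1})\,\eps_{j+1}^{-2}.
\end{equation}
Define
\[
Ge_j=d_je_j+k_{j-1}(1+\eps_{j-1})e_{j-1}-k_j(1-\eps_j)e_{j+1},
\]
omitting the middle term for $j=1$. On the remaining eigenvectors let $G\phi_n=2^{-n}\phi_n$. The matrix entries of $G$ are absolutely summable, so $G$ is compact. Moreover $\|G\|\le1$. The off-diagonal entries only couple different frequencies. Along a free solution the time average of $(Gv,v)_H$ therefore equals $\frac12\sum(G\phi_n,\phi_n)_H|z_n|^2$, which is positive unless $z=0$. This proves \eqref{JQ}.

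States built from the $e_j$ alone form an invariant subspace for \eqref{loop}. We consider solutions in this subspace with $E(0)\le1$. Let $v_j=(u_t,e_j)_H$, and let $E_j$ be the energy of the mode $e_j$. Then
\[
p=\sum_{a\ge1}\bigl(d_av_a^2+2k_a\eps_av_av_{a+1}\bigr),\qquad |p|\le1 .
\]
With the fluxes $F_j(t)=k_j\int_0^tp\,v_jv_{j+1}\,ds$ and $F_0=0$, identity \eqref{balance} gives
\begin{equation}\label{Ej}
E_j(t)-E_j(0)=(1-\eps_{j-1})F_{j-1}(t)-(1+\eps_j)F_j(t)-d_j\int_0^tp\,v_j^2\,ds .
\end{equation}

\emph{Step 2: the fluxes are directed upwards.} We claim that
\begin{equation}\label{avg}
\Bigl|F_j(t)-2k_j^2\eps_j\int_0^tE_jE_{j+1}\,ds\Bigr|\le\eps_{j+1}^2,\qquad 0\le t\le T_{j+1}.
\end{equation}
Write the modal coordinate of $e_j$ as $Z_j(t)e^{i\nu_jt}$. Then $v_j=\operatorname{Re}(Z_je^{i\nu_jt})$, $|Z_j|^2=2E_j\le2$, and $|Z_j'|\le|p|\,\|Gu_t\|_H\le\sqrt2$. Thus $k_jp\,v_jv_{j+1}$ is a series of terms $\gamma P(t)e^{i\xi t}$ with $\sum|\gamma|\le1$. Each $P$ is a product of four factors $Z_a$ or $\overline{Z_a}$, so $|P|\le4$ and $|P'|\le16$. Each frequency has the form $\xi=\sum m_a\nu_a$ with integers $m_a$ and $\sum|m_a|\le4$.

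If $m_j=m_{j+1}=0$, the two factors coming from $p$ are the conjugates of those coming from $v_jv_{j+1}$. These terms add up to $2k_j^2\eps_jE_jE_{j+1}$. In every other term the largest index $a$ with $m_a\ne0$ is at least $j$, so $|\xi|\ge\nu_j/2$ by \eqref{nu}. An integration by parts gives $|\int_0^tPe^{i\xi s}ds|\le32(1+t)/\nu_j$. Now \eqref{avg} follows from \eqref{nu}.

\emph{Step 3: each mode is emptied in time.} Fix $m\ge1$ and take initial data with
\[
E_j(0)=0\quad(j<m),\qquad E_m(0)=\sqrt{\eps_m},\qquad E_j(0)=\eps_j\quad(j>m).
\]
Then $E(0)=\sqrt{\eps_m}+\eps_m\le1$. Let $j\ge m$ and $t\le T_j$. We have $|F_{j+1}(t)|\le k_{j+1}T_j=\eps_{j+1}^2$ and $d_{j+1}T_j\le\eps_{j+1}^2$. So \eqref{Ej} yields
\[
\bigl|E_{j+1}(t)-\eps_{j+1}-(1-\eps_j)F_j(t)\bigr|\le4\eps_{j+1}^2 .
\]
By \eqref{avg}, $F_j(t)\ge-\eps_{j+1}^2$, and hence $E_{j+1}(t)\ge\eps_{j+1}/2$. Since $E_{j+1}\le1$, we also obtain $F_j(t)\le2$. Using \eqref{avg} again,
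\[
k_j^2\eps_j\eps_{j+1}\int_{T_{j-1}}^{T_j}E_j\,ds\le3 .
\]
By the choice of $T_j$, there is a time $t_j\in[T_{j-1},T_j]$ with $E_j(t_j)\le6\eps_j^2\le\eps_j$.

\emph{Step 4: the losses are summable.} Define $w_1=1$ and $w_{j+1}=w_j(1+\eps_j)/(1-\eps_j)$. These weights increase to a limit $w_\infty\le2$. Put $W_j=\sum_{a\ge j}w_aE_a$. In the weighted sum of the identities \eqref{Ej} the fluxes telescope:
\[
W_j(t)-W_j(0)=w_j(1-\eps_{j-1})F_{j-1}(t)-\sum_{a\ge j}w_ad_a\int_0^tp\,v_a^2\,ds .
\]
Set $t_{m-1}=0$ and let $j\ge m$. By \eqref{avg}, $F_{j-1}(t_j)-F_{j-1}(t_{j-1})\ge-2\eps_j^2$. Between $t_{j-1}$ and $t_j$ the last sum changes by at most $4\sum_{a\ge j}\eps_a^2\le6\eps_j^2$. Together with Step 3 this gives
\[
W_{j+1}(t_j)\ge W_j(t_j)-2\eps_j\ge W_j(t_{j-1})-3\eps_j .
\]
Summing over $j$, we find
\[
w_\infty E(t_j)\ge W_{j+1}(t_j)\ge W_m(0)-6\eps_m\ge w_mE(0)-6\eps_m .
\]
Since $t_j\to\infty$ and $E$ is nonincreasing, $\inf_tE(t)/E(0)\ge w_m/w_\infty-6\sqrt{\eps_m}$. The right hand side tends to $1$ as $m\to\infty$. Weak convergence follows from Theorem \ref{thBS}.
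\end{proof}

\begin{remark}
On the chain $(e_j)$ the operator $G$ is nearly skew-symmetric. Its skew part moves energy, while only its much smaller symmetric part enters $p$ and causes dissipation. So the flux into the high modes is not bounded by the dissipation. We show next that for the axial force such a bound does hold.
\end{remark}

\section{Strong stabilization by the axial force}\label{s3}

From now on $\cA$ and $\cB$ are the operators of the beam. In this case \eqref{JQ} says that $\int_0^Lb\,u_x^2\,dx$ is not constant along any nonzero free motion.

\begin{theorem}\label{thpos}
For the system \eqref{beam}--\eqref{law} the following statements are equivalent:
\begin{enumerate}
\item[(a)] Condition \eqref{JQ} holds.
\item[(b)] Every solution converges weakly to $0$ in $\cH$.
\item[(c)] Every solution satisfies $E(t)\to0$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

The proof occupies this section. The letters $c$ and $C$ denote positive constants that depend only on the beam, unless stated otherwise.

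\subsection{Spectral asymptotics}

Let $B_{kl}=\int_0^Lb\,\phi_k'\phi_l'\,dx$ and $h=\int_0^L(\mu/\Lambda)^{1/4}dx$.

\begin{lemma}\label{spec}
The eigenfrequencies can be labelled, in nondecreasing order and with multiplicity, by a set of positive integers in such a way that
\begin{equation}\label{omega}
\omega_n=\frac{\pi^2}{h^2}(n+\theta)^2+\kappa_0+O(n^{-1}),
\end{equation}
with constants $\kappa_0\in\mathbb R$ and $\theta\in\frac14\mathbb Z$. Moreover,
\begin{equation}\label{Bkl}
B_{nn}\ge c\,n^2,\qquad |B_{kl}|\le\frac{C\,l^2}{1+k-l}\quad(k\ge l).
\end{equation}
\end{lemma}

For a beam with a tip body, an expansion of the form \eqref{omega} is derived in \cite[\S2]{MA}. We give a proof for all three cases in Appendix A. All modal indices below run through this set of labels.

\subsection{Observability estimates: free motion}

For $\Omega\ge0$ put $g_n=\max(\omega_n-\Omega,0)$, and let $\Pi_\Omega$ multiply $z_n$ by $g_n/\omega_n$. We define
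\[
E_\Omega(z)=\tfrac12\langle\Pi_\Omega z,z\rangle,\qquad q_\Omega(z)=\langle\cB z,\Pi_\Omega z\rangle,\qquad \|z\|_4=\Bigl(\sum|z_n|^4\Bigr)^{1/4}.
\]
Thus $E_\Omega$ measures the energy above the frequency $\Omega$, and $q_0$ is the feedback signal.

Let $\alpha$ run through the triples $(k,l,+)$ with $k\ge l$ and $(k,l,-)$ with $k>l$. To each triple we attach a frequency $\xi_\alpha$, a product $z_\alpha$ and a size $s_\alpha$:
\[
\begin{array}{llll}
\alpha=(k,l,+):&\xi_\alpha=\omega_k+\omega_l,& z_\alpha=z_kz_l,& s_\alpha=1+k-l,\\[2pt]
\alpha=(k,l,-):&\xi_\alpha=\omega_k-\omega_l,& z_\alpha=z_k\overline{z_l},& s_\alpha=k .
\end{array}
\]
We have $q_\Omega(z)=\sum_{k,l}B_{kl}\,g_k(\omega_k\omega_l)^{-1}\operatorname{Re}z_k\operatorname{Im}z_l$, and $B_{kl}$ is symmetric. If $z$ has finitely many modes, it follows that
\begin{equation}\label{exp}
q_\Omega(e^{t\cA}z)=\operatorname{Im}\sum_\alpha c_\alpha z_\alpha e^{i\xi_\alpha t},
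\end{equation}
where
\[
c_{(n,n,+)}=\frac{B_{nn}\,g_n}{2\omega_n^2},\qquad c_{(k,l,\pm)}=\pm\frac{B_{kl}\,(g_k\pm g_l)}{2\omega_k\omega_l}\quad(k>l).
\]
Note that $c_\alpha=0$ if $\xi_\alpha=0$. Since $0\le g_n\le\omega_n$ and $|g_k-g_l|\le\omega_k-\omega_l\le Ck(k-l)$, Lemma \ref{spec} gives
\begin{equation}\label{calpha}
|c_\alpha|\le C/s_\alpha\quad\text{uniformly in }\Omega\ge0 .
\end{equation}
In both cases $s_\alpha\ge1+k-l$. Using $2|z_\alpha|^2\le|z_k|^4+|z_l|^4$, we obtain
\begin{equation}\label{schur}
\sum_\alpha s_\alpha^{-3/2}|z_\alpha|^2\le C\|z\|_4^4 .
\end{equation}
The next lemma describes how the $\xi_\alpha$ are distributed. It is proved in Appendix B.

\begin{lemma}\label{count}
\begin{enumerate}
\item[(a)] For $\delta>0$ and $r\ge0$, at most $C_\delta(1+r)^\delta$ triples satisfy $|\xi_\alpha-r|\le1$.
\item[(b)] For $r\ge0$ we have $\sum_{|\xi_\alpha-r|\le1}s_\alpha^{-1/2}\le C$.
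\item[(c)] There are $\eta_0\in(0,1]$ and $N_0$ such that, for $n\ge N_0$, every triple in
\[
R_n=\{\alpha\ne(n,n,+):\ |\xi_\alpha-2\omega_n|\le\eta_0\}
\]
satisfies $k\ge cn$ and $s_\alpha\ge c\sqrt n$.
\end{enumerate}
\end{lemma}

We enlarge $N_0$ so that the numbers $2\omega_n$, $n\ge N_0$, exceed $2$ and are more than $2$ apart. Then the sets $R_n$ are disjoint. By part (a), $\#R_n\le Cn^{1/10}$.

\begin{theorem}\label{thobs}
\begin{enumerate}
\item[(a)] For all $T>0$, $\Omega\ge0$ and $z\in\cH$,
\[
\int_0^Tq_\Omega(e^{t\cA}z)^2\,dt\le C(1+T)\,\|z\|_4^4 .
\]
\item[(b)] If \eqref{JQ} holds, there is $T>0$ such that for all $z\in\cH$,
\[
\|z\|_4^4\le C\int_0^Tq_0(e^{t\cA}z)^2\,dt .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By density it suffices to consider states with finitely many modes. Fix a Schwartz function $\rho\ge0$ with $\int\rho=1$ and $\rho>0$ on $[0,1]$, such that $\hat\rho(\xi)=\int\rho(t)e^{-i\xi t}dt$ is supported in $[-1,1]$.

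(a) The free flow preserves $\|z\|_4$, so we may take $T=1$. We multiply the squared modulus of the sum in \eqref{exp} by $\rho$ and integrate. Only pairs of frequencies at distance at most $1$ contribute. Hence
\[
\int_0^1q_\Omega(e^{t\cA}z)^2dt\le C\sum_{r=0}^\infty\Bigl(\sum_{r\le\xi_\alpha<r+1}|c_\alpha z_\alpha|\Bigr)^2\le C\sum_\alpha s_\alpha^{-3/2}|z_\alpha|^2 .
\]
The last step uses \eqref{calpha}, the Cauchy--Schwarz inequality and Lemma \ref{count}(b). The claim follows from \eqref{schur}.

(b) Let $\Omega=0$ and $q(t)=q_0(e^{t\cA}z)$. For $0<\eta\le\eta_0$, let $\|q\|_\eta$ be the $L^2$-norm of $q$ for the probability measure $\eta\rho(\eta t)\,dt$. For $\xi\ge\eta$, formula \eqref{exp} gives
\begin{equation}\label{Meta}
\mathcal M_\eta(\xi):=2i\int_{\mathbb R}q(t)e^{-i\xi t}\eta\rho(\eta t)\,dt=\sum_\alpha c_\alpha z_\alpha\,\hat\rho\Bigl(\frac{\xi-\xi_\alpha}{\eta}\Bigr).
\end{equation}

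\emph{High modes.} By \eqref{Bkl}, $c_{(n,n,+)}\ge c$. So for $n\ge N_0$,
\begin{equation}\label{zn}
|z_n|^2\le C|\mathcal M_\eta(2\omega_n)|+C\sum_{\alpha\in R_n}s_\alpha^{-1}|z_\alpha| .
\end{equation}
The functions $e^{2i\omega_nt}$, $n\ge N_0$, are orthonormal for our measure. Bessel's inequality yields $\sum_{n\ge N_0}|\mathcal M_\eta(2\omega_n)|^2\le4\|q\|_\eta^2$. By Lemma \ref{count}(c), $\sum_{R_n}s_\alpha^{-1/2}\le Cn^{-1/8}$. The square of the last sum in \eqref{zn} is therefore at most $Cn^{-1/8}\sum_{R_n}s_\alpha^{-3/2}|z_\alpha|^2$. As the $R_n$ are disjoint, \eqref{schur} gives for $N\ge N_0$
\[
\sum_{n\ge N}|z_n|^4\le C\|q\|_\eta^2+CN^{-1/8}\|z\|_4^4 .
\]
We fix $N$ so that $CN^{-1/8}\le\frac12$. With $C$ independent of $\eta$, we obtain
\begin{equation}\label{high}
\|z\|_4^4\le C\|q\|_\eta^2+2\sum_{n<N}|z_n|^4 .
\end{equation}

\emph{Low modes.} We claim that $\|z\|_4^2\le C\|q\|_\eta$ for some $\eta$ and $C$. Otherwise there are $\eta_j\to0$ and states $z^j$ with $\|z^j\|_4=1$ whose signals satisfy $\|q^j\|_{\eta_j}\to0$. A subsequence converges componentwise to a sequence $z$ with $|z_n|\le1$. By \eqref{high}, $z\neq0$.

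Fix $\xi>0$. By Lemma \ref{count}(a), only finitely many $\xi_\alpha$ lie near $\xi$. For large $j$, the sum \eqref{Meta} for $z^j$ thus reduces to the finitely many terms with $\xi_\alpha=\xi$. Its modulus is at most $2\|q^j\|_{\eta_j}$. In the limit,
\begin{equation}\label{bohr}
\sum_{\xi_\alpha=\xi}c_\alpha z_\alpha=0\qquad\text{for all }\xi>0 .
\end{equation}

Before we can apply \eqref{JQ}, we must show that $z$ has finite energy. Taking $\xi=2\omega_n$ in \eqref{bohr} gives $|z_n|^2\le C\sum_{R_n}s_\alpha^{-1}|z_k||z_l|$ for $n\ge N_0$. Suppose that $|z_n|\le Cn^{-a}$ for all $n$, where $0\le a\le\frac12$. Let $\alpha\in R_n$, so that $k\ge cn$. If $\alpha$ has the sign $-$, or if $l\le k/2$, then $s_\alpha\ge k/2$ and the corresponding term is $O(n^{-1-a})$. Otherwise $l\ge cn$ and $s_\alpha\ge c\sqrt n$, and the term is $O(n^{-1/2-2a})$. Since $\#R_n\le Cn^{1/10}$, we get $|z_n|\le Cn^{-a-1/5}$. Starting from $a=0$, three such steps give $|z_n|\le Cn^{-3/5}$. So $z\in\cH$.

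Now $q_0(e^{t\cA}z)$ is the uniform limit on $\mathbb R$ of the trigonometric polynomials \eqref{exp} formed with the truncations of $z$. It is therefore almost periodic, and by \eqref{bohr} all its Fourier--Bohr coefficients vanish. Hence it is identically zero. This contradicts \eqref{JQ} and proves the claim.

\emph{Finite time.} Fix $\eta$ as in the claim. By part (a) and the decay of $\rho$, the contribution of $|t|>T$ to $\|q\|_\eta^2$ is at most $\delta_T\|z\|_4^4$, where $\delta_T\to0$ as $T\to\infty$. For large $T$ it can be absorbed, so $\|z\|_4^4\le C\int_{-T}^Tq^2dt$. A shift in time completes the proof.
\end{proof}

\begin{remark}
The ratio $\|z\|_4/\|z\|$ can be arbitrarily small. So Theorem \ref{thobs}(a) shows that \eqref{exact} fails for every $T$.
\end{remark}

\subsection{Energy decay: closed loop}

\begin{proof}[Proof of Theorem \ref{thpos}]
Clearly (c) implies (b). If \eqref{JQ} fails, some nonzero free solution also solves \eqref{loop}. Its moduli $|z_n(t)|$ are constant, so (b) fails.

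Now assume (a). Let $z$ be a solution of \eqref{loop}, and take $T$ from Theorem \ref{thobs}(b). Constants may now depend on $E(0)$, but not on $\Omega$ or on time. Put
\[
I_j=[jT,(j+1)T],\qquad P_j=\|p\|_{L^2(I_j)},\qquad \tilde z(t)=e^{(t-jT)\cA}z(jT)\quad(t\in I_j).
\]
By the dissipation identity, $\sum P_j^2\le E(0)$. Duhamel's formula gives $\|z(t)-\tilde z(t)\|\le CP_j$ on $I_j$. Since $\|\Pi_\Omega\|\le1$, it follows that
\begin{equation}\label{compare}
|q_\Omega(z(t))-q_\Omega(\tilde z(t))|\le CP_j,\qquad t\in I_j,\quad\Omega\ge0 .
\end{equation}
For $\Omega=0$ we have $q_0(z(t))=p(t)$. So \eqref{compare} and Theorem \ref{thobs}(b) yield
\begin{equation}\label{l4}
\|z(jT)\|_4^2\le CP_j .
\end{equation}
Inserting this into Theorem \ref{thobs}(a) and using \eqref{compare} once more, we obtain $\|q_\Omega(z)\|_{L^2(I_j)}\le CP_j$ for all $\Omega$. By \eqref{balance}, $\frac d{dt}E_\Omega(z)=-p\,q_\Omega(z)$. Hence the flux into the high modes is bounded by the dissipation:
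\begin{equation}\label{tail}
E_\Omega(z(jT))\le E_\Omega(z(mT))+C\sum_{a\ge m}P_a^2,\qquad j\ge m .
\end{equation}

On the other hand, $\sum\omega_n^{-2}<\infty$. The Cauchy--Schwarz inequality and \eqref{l4} give
\[
E(jT)-E_\Omega(z(jT))\le\frac\Omega2\sum_n\frac{|z_n(jT)|^2}{\omega_n}\le C\,\Omega\,P_j ,
\]
and this tends to $0$ as $j\to\infty$. Together with \eqref{tail} we find
\[
\lim_{t\to\infty}E(t)\le E_\Omega(z(mT))+C\sum_{a\ge m}P_a^2 .
\]
Letting first $\Omega\to\infty$ and then $m\to\infty$ proves (c).
\end{proof}

\begin{remark}
The proof also applies to $p=f(q_0(z))$, where $f$ is locally Lipschitz, $sf(s)>0$ for $s\neq0$, and $\liminf_{s\to0}f(s)/s>0$. Indeed, $q_0(z)$ is bounded along each solution, so $p^2$, $q_0(z)^2$ and the dissipation $p\,q_0(z)$ are comparable. Thus an arbitrarily small bound on the axial force still permits strong stabilization.
\end{remark}

\section{Uniform beams}\label{s4}

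Condition \eqref{JQ} holds, for every admissible profile $b$, as soon as
\begin{equation}\label{nonres}
\xi_\alpha\ne2\omega_n\qquad\text{for all $n$ and all }\alpha\ne(n,n,+).
\end{equation}
Indeed, the Fourier--Bohr coefficient of $q_0(e^{t\cA}z)$ at $2\omega_n$ is then a nonzero multiple of $z_n^2$.

\begin{theorem}\label{thunif}
Let $\mu$ and $\Lambda$ be constant. Every solution of \eqref{beam}--\eqref{law} satisfies $E(t)\to0$ in each of the following cases:
\begin{enumerate}
\item[(a)] Both ends are clamped.
\item[(b)] The end $x=L$ is of type {\rm(T)}, with $J=0$ and $M$ outside a countable set.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thpos} it suffices to verify \eqref{nonres}. After scaling we may assume $\mu=\Lambda=L=1$, and we write $\omega=\tau^2$. The eigenvalues are simple. Indeed, the solutions of $\phi''''=\tau^4\phi$ that are clamped at $0$ form a two-dimensional space. It contains $\cosh\tau x-\cos\tau x$, which satisfies neither $\phi(1)=0$ nor $\phi''(1)=0$.

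We first treat case (a) together with the free cantilever, $M=J=0$. The classical frequency equations are $\cos\tau\cosh\tau=1$ and $\cos\tau\cosh\tau=-1$, respectively. Their positive roots are $\tau_j=(j+\frac12)\pi+\delta_j$, $j\ge1$, with $|\delta_j|<0.02$. The cantilever has the additional root $\tau_0=1.875\ldots$ Put $r_j=\tau_j^2-(j+\frac12)^2\pi^2$, so that $1<r_0<1.1$. For $j\ge1$, the relation $|\sin\delta_j|=1/\cosh\tau_j$ shows that $|r_j|$ differs from $(4j+2)\pi e^{-(j+1/2)\pi}$ by less than $4\%$. Hence $|r_1|<0.2$, and $|r_j|>3|r_{j+1}|>0$ for all $j$.

A violation of \eqref{nonres} gives a nontrivial integer relation $\sum m_j\tau_j^2=0$ with $\sum|m_j|\le4$ and $\sum m_j$ even. Then $\sum m_jr_j$ lies in $\frac{\pi^2}2\mathbb Z$ and has modulus less than $4.4<\pi^2/2$. So it vanishes. This is impossible, because its first nonzero term exceeds all the others together in modulus. This proves (a).

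In case (b), the numbers $\omega_n^{-2}$ are the simple eigenvalues of a compact self-adjoint operator on $V$ that depends affinely on $M$. They are therefore real analytic in $M\in[0,\infty)$. By the above, none of the countably many functions $\xi_\alpha-2\omega_n$ in \eqref{nonres} vanishes at $M=0$. So each of them has at most countably many zeros.
\end{proof}

\begin{remark}
We do not decide whether \eqref{JQ} holds for every inhomogeneous beam. Also, the operator in Theorem \ref{thneg} is nonlocal and acts on the velocity. Systems $u_{tt}+Au+p(t)Bu=0$ with a symmetric, non-diagonal $B$ and a denser spectrum, such as wave equations, are covered by neither result.
\end{remark}

\section{Appendix A}

\begin{proof}[\textbf{Proof of Lemma \ref{spec}}]
An eigenfunction with frequency $\omega=\tau^2$ solves $(\Lambda\phi'')''=\tau^4\mu\phi$. In case (T) its boundary conditions at $x=L$ are
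\begin{equation}\label{tip}
M\tau^4\phi=-(\Lambda\phi'')',\qquad J\tau^4\phi'=\Lambda\phi'' .
\end{equation}
Let $y(x)=\int_0^x(\mu/\Lambda)^{1/4}$ and $\chi=\mu^{-3/8}\Lambda^{-1/8}$. We use Birkhoff's classical expansion; see \cite[Ch.~II, \S4]{Na}, or \cite[Lemma 2.1]{MA} after undoing the changes of variables made there. For large $\tau>0$ the equation has a fundamental system $\gamma_\sigma$, $\sigma\in\{\pm1,\pm i\}$, such that uniformly on $[0,L]$
\[
\gamma_\sigma^{(j)}=(\sigma\tau y')^j\,\chi\,e^{\sigma\tau y}\bigl(1+\tau^{-1}f_{\sigma j}+O(\tau^{-2})\bigr),\qquad j=0,\dots,3 .
\]
The functions $f_{\sigma j}$ are smooth and independent of $\tau$. Write
\[
\phi=\beta_i\gamma_i+\beta_{-i}\gamma_{-i}+\beta_{-1}\gamma_{-1}+\beta_1e^{-\tau h}\gamma_1,\qquad |\beta|=\max_\sigma|\beta_\sigma| ,
\]
and put $\phi^{[j]}=\phi^{(j)}/(\chi\,(\tau y')^j)$. Then $\phi^{[j]}=O(|\beta|)$ for $j\le3$.

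\emph{Eigenvalues.} At $x=0$ we have $\phi^{[0]}=\phi^{[1]}=0$, and $\beta_1$ contributes only exponentially small terms. To leading order these conditions read $\beta_{-1}+\beta_{-i}=-\beta_i$ and $\beta_{-1}+i\beta_{-i}=i\beta_i$. This system is uniquely solvable for $\beta_{-1}$ and $\beta_{-i}$. Keeping the terms of order $\tau^{-1}$, we obtain with a constant $a_0$
\[
\beta_{-i}=-i\,(1+a_0\tau^{-1})\beta_i+O(\tau^{-2}|\beta|),\qquad \beta_{-1}=O(|\beta_i|+\tau^{-2}|\beta|).
\]
By \eqref{tip}, the conditions at $x=L$ have in all cases the form
\[
\phi^{[0]}=a_1\tau^{-1}\phi^{[3]}+O(\tau^{-2}|\beta|),\qquad \phi^{[j]}=O(\tau^{-2}|\beta|),
\]
with a constant $a_1$. Here $j=1$ in case (C) and if $J>0$, and $j=2$ otherwise. To leading order, $\beta_1+\beta_ie^{i\tau h}+\beta_{-i}e^{-i\tau h}=0$ and $\beta_1+i^j\beta_ie^{i\tau h}+(-i)^j\beta_{-i}e^{-i\tau h}=0$. Solving as before,
\[
\beta_{-i}e^{-i\tau h}=i^j(1+a_2\tau^{-1})\beta_ie^{i\tau h}+O(\tau^{-2}|\beta|),\qquad\beta_1=O(|\beta_i|+\tau^{-2}|\beta|).
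\]
Hence $|\beta|\le C|\beta_i|$ for large $\tau$. Comparing the two expressions for $\beta_{-i}$ gives
\[
e^{2i\tau h}=-i^{1-j}\bigl(1+a_3\tau^{-1}+O(\tau^{-2})\bigr).
\]
Every large eigenvalue therefore satisfies, for some integer $m$,
\begin{equation}\label{tau}
\tau h=(m+\theta_0)\pi+a_4m^{-1}+O(m^{-2}),
\end{equation}
where $a_4$ is a real constant, $\theta_0=\frac12$ if $j=1$, and $\theta_0=\frac14$ if $j=2$.

\emph{Eigenfunctions.} The real exponentials have $L^2$-norm $O(\tau^{-1/2})$. So, in $L^2(0,L)$,
\begin{equation}\label{shape}
\phi^{[\ell]}=\beta_i\bigl(i^\ell e^{i\tau y}+(-i)^{\ell+1}e^{-i\tau y}\bigr)+O(\tau^{-1/2}|\beta_i|),\qquad \ell=0,1 .
\end{equation}
By \eqref{tip}, the tip terms in $\|\phi\|_H^2$ are $O(\tau^{-2}|\beta|^2)$. Hence $c\le|\beta_i|\le C$ for normalized $\phi$. Two orthonormal eigenfunctions with the same large $m$ in \eqref{tau} would both be close in $H$ to multiples of one function, which is impossible. So each large $m$ belongs to at most one eigenvalue, and that eigenvalue is simple. We give it the label $n=m+n_0$, where $n_0$ is chosen to leave room for the finitely many remaining eigenvalues. Squaring \eqref{tau} yields \eqref{omega} with $\theta=\theta_0-n_0$.

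We have also shown that $\|\phi_n^{(j)}\|_\infty\le Cn^j$ for $j\le3$. By the differential equation this extends to $j\le5$. Moreover $|\phi_n(L)|\le C/n$.

\emph{Matrix entries.} For large $n$, the bound $B_{nn}\ge cn^2$ follows from \eqref{shape} with $\ell=1$ and the Riemann--Lebesgue lemma. For the remaining $n$ we have $B_{nn}>0$. Indeed, if $\phi_n$ were constant on an interval, the differential equation would force $\phi_n\equiv0$.

The estimate $|B_{kl}|\le Ckl$ proves the second part of \eqref{Bkl} if $k=l$ or if $k$ is bounded. So let $k>l$ with $k$ large. Then $\omega_k^2-\omega_l^2\ge ck^3(k-l)$. Put
\[
\mathcal L\phi=\mu^{-1}(\Lambda\phi'')'',\qquad \mathcal D\phi=-\mu^{-1}(b\phi')',\qquad\psi=\mathcal D\phi_l .
\]
By \eqref{B}, $B_{kl}=\int_0^L\mu\phi_k\psi\,dx+O(l/k)$. We have $\mathcal L\psi=\omega_l^2\psi+[\mathcal L,\mathcal D]\phi_l$, and the commutator has order at most five. Green's formula gives
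\begin{align*}
(\omega_k^2-\omega_l^2)\int_0^L\mu\phi_k\psi\,dx={}&\int_0^L\mu\phi_k\,[\mathcal L,\mathcal D]\phi_l\,dx\\
&+\Bigl[(\Lambda\phi_k'')'\psi-\Lambda\phi_k''\psi'+\Lambda\phi_k'\psi''-\phi_k(\Lambda\psi'')'\Bigr]_0^L .
\end{align*}
The right hand side is $O(l^5+k^3l^2)=O(k^3l^2)$. This proves \eqref{Bkl}.
\end{proof}

\section{Appendix B}

\begin{proof}[\textbf{Proof of Lemma \ref{count}}]
Put $m_n=4(n+\theta)\in\mathbb Z$ and $\kappa=\pi^2/(16h^2)$. Then \eqref{omega} reads $\omega_n=\kappa m_n^2+\kappa_0+O(n^{-1})$. For a triple with sign $+$ we set $S=m_k+m_l$ and $D=m_k-m_l=4(k-l)$. Note that $2(m_k^2+m_l^2)=S^2+D^2$.

(a) If $|\xi_\alpha-r|\le1$, then $m_k^2\pm m_l^2$ is one of boundedly many integers of size $O(1+r)$. An integer $\nu\ne0$ has $O(|\nu|^\delta)$ representations as a sum or difference of two squares \cite[Theorems 315 and 338]{HW}. The value $0$ arises from finitely many triples only, since $k\neq l$ for the sign $-$ and since $m_n>0$ for large $n$.

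(b) By (a) we may assume that $r$ is large. By (a) with $\delta=1/16$, the triples with $s_\alpha>r^{1/8}$ contribute at most $C$. It remains to bound the number of triples with $s_\alpha\le r^{1/8}$. They have the sign $+$, because $\xi_\alpha\le Ck^2$ forces $k\ge c\sqrt r$. For these triples $S>0$ and $S^2=2r/\kappa+O(r^{1/4})$. Consecutive squares of this size differ by at least $c\sqrt r$, so $S$ is uniquely determined. Then $D^2$ lies in an interval of bounded length, which leaves boundedly many pairs $(k,l)$.

(c) Let $\eta_0=\min(1,\kappa/4)$, let $n$ be large, and let $\alpha\in R_n$. From $\xi_\alpha\le2\omega_k$ we get $k\ge cn$. If the sign is $-$, or if $l\le k/2$, then $s_\alpha\ge k/2$ and we are done.

Otherwise $k$, $l$ and $n$ are all large. The constant $\kappa_0$ cancels in $\omega_k+\omega_l-2\omega_n$, so
\[
\kappa\,|m_k^2+m_l^2-2m_n^2|\le\eta_0+O(n^{-1})<\kappa .
\]
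Hence $m_k^2+m_l^2=2m_n^2$, that is, $D^2=4m_n^2-S^2$. If $D=0$, then $k=l=n$, which is excluded. Therefore $0<S\le2m_n-1$, and $D^2\ge4m_n-1$. This gives $s_\alpha\ge c\sqrt n$.
\end{proof}

\end{document}
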